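\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathds{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title{Sharing tea by tossing coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One vertex $r$ of a graph holds a unit of tea, the others hold none, and
the tea is repeatedly averaged over connected sets of vertices. Gollin et
al.\ proved that a vertex at distance $d$ from $r$ never holds more than
$\frac{1}{d+1}$ units. We give a short proof whose only calculation is the
gambler's ruin. The amount of tea at a vertex is the probability that a
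random family occupies it, and to travel distance $d$ the family needs $d$
generations of descendants. The argument applies directly to all sharing
moves, on finite and infinite graphs.

We also give a brief second proof for moves along edges.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Put a cup on each vertex of a finite or infinite graph $G$, and pour one
unit of tea into the cup at a vertex $r$. As often as we like, we may pool
the cups on a connected set of vertices and divide their contents evenly.
How much tea can we bring to a given vertex $v$?

We use the terminology of Gollin, Hendrey, Huang, Huynh, Mohar, Oum, Yang,
Yu and Zhu~\cite{tea}. A \emph{weight distribution} is a function
$w\colon V(G)\to\mathbb{R}_{\geq 0}$. We write $w(S)$ for the total weight
of a set $S$, $\one_S$ for the indicator function of $S$, and $d_G$ for
distance in $G$. Let $T$ be a finite nonempty set of vertices such that
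$G[T]$ is connected. The \emph{sharing move} on $T$ gives every vertex of
$T$ the weight $w(T)/|T|$ and leaves the other weights alone. It is an
\emph{edge-sharing move} if $|T|=2$. A distribution is \emph{reachable}
from $w$ if it results from $w$ after finitely many sharing moves.

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Gollin et al.~\cite{tea}]
\label{thm:main}
If $r$ and $v$ are vertices of a connected graph $G$, then every weight
distribution $w$ reachable from $\one_{\{r\}}$ satisfies
\[
    w(v)\leq\frac{1}{d_G(r,v)+1}.
\]
\end{theorem}

This statement contains both Theorem~1.1 of~\cite{tea}, which concerns
edge-sharing moves, and its extension to all moves, Corollary~1.2
of~\cite{tea}. One move on a shortest path from $r$ to $v$ attains the
bound.

H\"aggstr\"om~\cite{Haggstrom} introduced edge sharing, under the name
\emph{Sharing a drink}, to study the Deffuant model of opinion
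formation~\cite{DNAW}. He proved the bound on the two-way infinite path,
and Shang extended it to regular trees (see~\cite[Section~1]{tea}). The
general case answered a question of Gantert. Gantert and Vilkas~\cite{GV}
then applied it to the averaging process on infinite graphs.

The simplest earlier proof that we know is the first of the two
in~\cite{tea}, which is reproduced in~\cite{GV}. It strengthens the theorem
to
\begin{equation}
\label{eq:old}
    w(S)\leq 1-\prod_{x\in S}\frac{d_G(r,x)}{d_G(r,x)+1}
    \qquad\text{for every finite } S\subseteq V(G),
\end{equation}
and checks, using an inequality between rational functions of the
distances, that edge-sharing moves preserve this system. General moves then
require either approximation by edge-sharing moves or a further inequality
in $|T|$ variables~\cite[Appendix~A]{tea}.

Our proof needs no strengthened statement, no auxiliary inequality and no
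approximation of moves. We uncover one random family tree in two different
orders. Depth-first order shows that it reaches generation $d$ with
probability $\frac{1}{d+1}$. In an order dictated by the sharing moves, the
family spreads over $G$, by at most one edge per generation, and occupies
$v$ with probability $w(v)$.

The ingredients are classical. The tree is the critical geometric
Galton--Watson tree, whose correspondence with simple random walk
(Lemma~\ref{lem:height}) goes back to Harris~\cite{Harris}. The occupied
vertices form a voter model~\cite{CS,HL}. It is standard that the means of
a voter model evolve by averaging, and comparing it with critical branching
is a familiar idea. Fixing all tosses in advance, so that they can be read
in any order, is in the spirit of Diaconis and Fulton~\cite{DF}. In
hindsight, the induction for~\eqref{eq:old} in~\cite{tea}, which deletes a
vertex from $S$ or adds one, uses the same deaths and births backwards in
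time. As far as we know, this way of combining the ingredients to prove
Theorem~\ref{thm:main} is new.

Section~\ref{sec:tree} contains the whole proof. Section~\ref{sec:marking}
explains the product in~\eqref{eq:old} and gives a second proof for
edge-sharing moves. We close with some remarks in
Section~\ref{sec:conclusion}.

\section{The family tree approach}
\label{sec:tree}

We first recall the gambler's ruin.

\begin{lemma}
\label{lem:ruin}
Let $n\geq 1$ and $0\leq j\leq n$ be integers. A walk starts at $j$ and
takes steps $\pm1$, decided by fair coin tosses, until it is at $0$ or $n$.
Then it stops almost surely, and it stops at $n$ with probability $j/n$.
\end{lemma}

\begin{proof}
Any run of $n$ heads stops the walk, so it stops almost surely. It is
bounded and its steps have mean zero, so its expected final position
is $j$.
\end{proof}

Let $F$ be the following random family tree. Generation $0$ consists of one
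\emph{founder}. Each member has its own infinite sequence of fair coin
tosses, all tosses being independent, and has one child for each head
before its first tail.

We make all the tosses in advance, for every potential member, and then
uncover $F$ step by step. At first only the founder is alive. To
\emph{call} a living member is to look at its next toss: on heads its next
child is born, and on tails it dies. No toss is looked at twice. So if we
choose whom to call using only the tosses already seen, each call gives a
birth or a death with probability $\frac12$ each, independently of the
past. The order of the calls has no effect on $F$.

\begin{lemma}
\label{lem:height}
For each integer $d\geq0$, the probability that $F$ has a member in
generation $d$ is $\frac{1}{d+1}$.
\end{lemma}

\begin{proof}
Always call the youngest living member, and stop when the number alive is
$0$ or $d+1$. The living members always form a line of descent from the
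founder, so we stop at $d+1$ as soon as a member of generation $d$ is
alive. If we stop at $0$, then we have uncovered all of $F$ without finding
such a member. Now apply Lemma~\ref{lem:ruin} with $j=1$ and $n=d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Place the founder on $r$, leave all other vertices vacant, and go through
the sharing moves that produce $w$. We imitate a move on $T$ as follows.
While $T$ contains both an occupied and a vacant vertex, choose by a fixed
rule an edge $xy$ of the connected graph $G[T]$ with $x$ occupied and $y$
vacant, and call the occupant of $x$. If a child is born, place it on $y$.
If the occupant dies, $x$ becomes vacant.

The number of occupied vertices in $T$ performs the walk of
Lemma~\ref{lem:ruin} with $n=|T|$. So if it starts at $j$, each vertex of
$T$ ends up occupied with probability $j/|T|$. Taking the expectation over
$j$, we see that the probabilities of being occupied are averaged over $T$,
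while outside $T$ they do not change. That is, they undergo the sharing
move on $T$. They start as $\one_{\{r\}}$, so they finish as $w$.

Every child is placed next to its parent, so an occupant of $v$ belongs to
generation at least $d:=d_G(r,v)$. By Lemma~\ref{lem:height},
\[
    w(v)=\Prob(v\text{ is occupied at the end})
    \leq\Prob(F\text{ has a member in generation }d)
    =\frac{1}{d+1}.\qedhere
\]
\end{proof}

\section{The marking approach}
\label{sec:marking}

In this section, fix a vertex $v$ of a connected graph $G$ and write
$d(x):=d_G(x,v)$.

The proof above also works with several sources. Place the founders of
independent family trees on the vertices of a finite set $X$, and say that
$x\in X$ is \emph{marked} if its tree has a member in generation $d(x)$.
Then $v$ can be occupied only if some vertex is marked, so every $w$
reachable from $\one_X$ satisfies
\[
    w(v)\leq 1-\prod_{x\in X}\frac{d(x)}{d(x)+1}.
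\]
Sharing moves are symmetric linear maps. Hence the weight that a sequence
of moves sends from $r$ into $S$ equals the weight that the reversed
sequence sends from $\one_S$ to $r$. Taking $X=S$ and $v=r$
gives~\eqref{eq:old}, whose product therefore expresses the independence of
the family trees.

For edge-sharing moves we can keep the marks and discard the trees. Mark
each vertex $x$ of $G$ independently with probability $\frac{1}{d(x)+1}$,
so that $v$ is always marked. For a weight distribution $w$ with finite
support, let
\[
    \Phi(w):=\Exp\bigl[\max\{w(x)\mid x\text{ is marked}\}\bigr].
\]
On a finite graph, expanding this expectation gives the potential
$\phi_w(w(v))$ of the second proof in~\cite{tea}. The next proposition is
thus Lemma~3.4 of~\cite{tea}. Our contribution is the description of the
potential as an expectation, and the short proof that this allows.

\begin{proposition}
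\label{prop:marking}
If $w$ has finite support and $w'$ results from $w$ by sharing on an edge
$xy$, then $\Phi(w')\leq\Phi(w)$.
\end{proposition}

\begin{proof}
Name the ends so that $w(x)\geq w(y)$. List $v$, $x$, $y$ and the remaining
vertices of the support in non-increasing order of $w'$, with $x$
immediately before $y$. This is possible because $w'(x)=w'(y)$. Let $Z$ be
the first marked vertex of the list. Since $d(x)\leq d(y)+1$,
\[
    \Prob(Z=y)=\frac{d(x)}{d(y)+1}\,\Prob(Z=x)\leq\Prob(Z=x).
\]
The move passes tea from $x$ to $y$, so
$\Phi(w')=\Exp[w'(Z)]\leq\Exp[w(Z)]\leq\Phi(w)$.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:main} for edge-sharing moves]
Since $v$ is always marked, Proposition~\ref{prop:marking} gives
$w(v)\leq\Phi(w)\leq\Phi(\one_{\{r\}})=\frac{1}{d(r)+1}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We deduced Theorem~\ref{thm:main} by reading the same coin tosses in two
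orders. The argument also covers the partial moves of~\cite[Section~6]{tea}
and~\cite{GV}, in which a fraction $\mu\leq\frac12$ of the difference in
weight crosses an edge. Using independent extra randomness, we imitate the
full move on that edge with probability $2\mu$, and otherwise do nothing.

The proof also identifies the loss in the bound. With $d=d_G(r,v)$, the
difference $\frac{1}{d+1}-w(v)$ is exactly the probability that $F$ has a
member in generation $d$ but $v$ is vacant at the end. Chen, Tao and
Tao~\cite[Lemma~1]{CTT} studied equality on a family of trees, where it
requires a move on the whole path from $r$ to $v$. In general there are
other ways to attain it. On the cycle with vertices $r,x,v,y$ in this
order, sharing on $\{r,x\}$, then on $\{r,y,v\}$, and then on $\{x,v\}$
brings $\frac13$ to $v$, although $v$ has only $\frac16$ after the second
move.

\begin{question}
Is there a structural description of the sequences of sharing moves that
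attain equality in Theorem~\ref{thm:main}?
\end{question}

\begin{thebibliography}{9}

\bibitem{CTT}
G.~Chen, R.~Tao and T.~Tao,
\emph{Water transport on 3-spiders: unbounded lengths of shortest optimal
strategies}, arXiv:2610.31499 (2026).

\bibitem{CS}
P.~Clifford and A.~Sudbury,
\emph{A model for spatial conflict},
Biometrika \textbf{60} (1973), 581--588.

\bibitem{DNAW}
G.~Deffuant, D.~Neau, F.~Amblard and G.~Weisbuch,
\emph{Mixing beliefs among interacting agents},
Adv. Complex Syst. \textbf{3} (2000), 87--98.

\bibitem{DF}
P.~Diaconis and W.~Fulton,
\emph{A growth model, a game, an algebra, Lagrange inversion, and
characteristic classes},
Rend. Sem. Mat. Univ. Politec. Torino \textbf{49} (1991), 95--119.

\bibitem{GV}
N.~Gantert and T.~Vilkas,
\emph{The averaging process on infinite graphs},
arXiv:2408.06859 (2024).

\bibitem{tea}
J.~P. Gollin, K.~Hendrey, H.~Huang, T.~Huynh, B.~Mohar, S.~Oum, N.~Yang,
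W.-H. Yu and X.~Zhu,
\emph{Sharing tea on a graph},
arXiv:2405.15353 (2024).

\bibitem{Haggstrom}
O.~H\"aggstr\"om,
\emph{A pairwise averaging procedure with application to consensus
formation in the Deffuant model},
Acta Appl. Math. \textbf{119} (2012), 185--201.

\bibitem{Harris}
T.~E. Harris,
\emph{First passage and recurrence distributions},
Trans. Amer. Math. Soc. \textbf{73} (1952), 471--486.

\bibitem{HL}
R.~A. Holley and T.~M. Liggett,
\emph{Ergodic theorems for weakly interacting infinite systems and the
voter model},
Ann. Probab. \textbf{3} (1975), 643--663.

\end{thebibliography}

\end{document}
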